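\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\cau}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

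\begin{document}

\title[A spectral theorem for Lévy processes in a half-line]{Lévy processes in a half-line:\\ a spectral theorem without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a spectral theorem for the non-normal transition operators $P_t^+$ of Lévy processes killed outside $(0,\infty)$. The only assumption is a differential inequality for the characteristic exponent $f$. It holds for all non-deterministic processes with completely monotone jumps, and more generally with $4$-monotone jumps. We show that $P_t^+$ is similar on $L^2((0,\infty))$ to an explicit model, made of multiplication operators on the Hardy spaces of the loops of the curve $f(\R)$, adjoints of such operators, and a self-adjoint part. We also give an expansion of $P_t^+$ with bounded transforms, valid for all square-integrable functions. For $4$-monotone jumps all constants are absolute. As corollaries, we find the spectrum and the eigenfunctions, prove a von Neumann inequality on the spectrum, and classify the killed semigroups up to similarity. An example shows that the expansion does not extend to all Lévy processes.
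\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The transition operators $P_t$ of a Lévy process are diagonalised by the Fourier transform. Fluctuation theory is concerned with the operators $P_t^+$ of the process killed outside a half-line, which describe the joint law of the position and the infimum. If the process is symmetric, they are self-adjoint, and explicit diagonalisations were found in~\cite{k11,kmr}. For non-symmetric processes there is no general theorem to start from.

A substitute was discovered by Kuznetsov and Kwaśnicki~\cite{kk} for stable processes. Kwaśnicki~\cite{k25} extended it to processes with completely monotone jumps, a class introduced by Rogers~\cite{rogers} and studied in~\cite{k19}. These expansions involve two families of generalised eigenfunctions, one of which grows exponentially. The associated transforms are therefore unbounded, and the expansion of $P_t^+$ in~\cite{k25} is stated for holomorphic test functions with superexponential decay, under a sector-type condition.

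The basic operator-theoretic questions were left open in Sections~1.3 and~1.4 of~\cite{k25}. Is $P_t^+$ similar to a multiplication operator? Is there an expansion that admits, say, compactly supported functions? Are the square-integrable generalised eigenfunctions true eigenfunctions? Does every non-symmetric process give rise to non-normal operators?

The purpose of this article is to determine $P_t^+$ up to similarity, and thereby to answer these questions. No growth, scaling or sector condition is needed. Complete monotonicity turns out to be inessential too: we never continue the characteristic exponent off the real line.

\subsection{Main results}

Let $X_t$ be a real Lévy process, with $\ex^0 e^{i\xi X_t}=e^{-tf(\xi)}$, and let $\underline X_t$ and $\overline X_t$ be its running infimum and supremum. We consider
\[
 P_tu(x)=\ex^x u(X_t), \qquad P_t^+u(x)=\ex^x\bigl(u(X_t)\ind_{\{\underline X_t>0\}}\bigr)
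\]
as operators on $L^2(\R)$ and on $L^2_+=L^2((0,\infty))$, respectively. The generator of $P_t^+$ is denoted by $L^+$, and $\langle u,v\rangle=\int uv$ is the bilinear pairing.

\begin{definition}
Let $M\ge1$. We call $X_t$, or $f$, \emph{$M$-tame} if $f$ is of class $C^2$ on $(0,\infty)$, and for all $\xi>0$ we have $\re f'(\xi)>0$ and
\begin{equation}\label{eq:tame}
 |\xi^2f''(\xi)+\xi f'(\xi)-i\im f(\xi)|\le M\,\xi\re f'(\xi).
\end{equation}
\end{definition}

Neither side of~\eqref{eq:tame} depends on the drift. Recall that a function $\nu$ on $(0,\infty)$ is \emph{$4$-monotone} if $\nu$, $-\nu'$ and $\nu''$ are non-negative, non-increasing and convex. Completely monotone functions have this property, and so do many compactly supported ones.

\begin{proposition}\label{prop:class}
There is an absolute constant $M_0$ such that a non-deterministic Lévy process is $M_0$-tame whenever its Lévy measure has a density $\nu$ with $\nu(x)$ and $\nu(-x)$ $4$-monotone on $(0,\infty)$. The drift and the Gaussian coefficient are arbitrary.
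\end{proposition}

Further examples are given in Section~\ref{sec:ex}.

Let $f$ be tame. For every component $(r_1,r_2)$ of $\{r>0:\im f(r)\ne0\}$, the conjugate arcs $f((r_1,r_2))$ and $f((-r_2,-r_1))$, with their endpoints, form a Jordan curve on the Riemann sphere. The side of this curve which lies in the right half-plane is called a \emph{loop}. We say that the loop is \emph{positive} or \emph{negative} according to the sign of $\im f$ on $(r_1,r_2)$. There may be infinitely many loops of each kind. Let $K$ be the union of $\Cl f(\R)$ and all loops, and let $\Sigma=f((0,\infty))\cap\R$.

For a loop $\Omega$, let $H^2(\Omega)$ be the Hardy space of the disc, carried to $\Omega$ by composition with a conformal map. We write $Q_t^\Omega$ for multiplication by $e^{-t\lambda}$ on $H^2(\Omega)$, and $Q_t^\Sigma$ for multiplication by $e^{-t\lambda}$ on $L^2(\Sigma,d\lambda)$. Our main result is the following.

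\begin{theorem}\label{thm:model}
If $X_t$ is $M$-tame, then there is an isomorphism $U$, defined on $L^2_+$, such that $\|U\|\,\|U^{-1}\|\le C(M)$ and
\begin{equation}\label{eq:model}
 UP_t^+U^{-1}=\bigoplus_{\Omega\text{ positive}}Q_t^\Omega\ \oplus\bigoplus_{\Omega\text{ negative}}(Q_t^\Omega)^*\ \oplus\ Q_t^\Sigma
\end{equation}
for all $t\ge0$.
\end{theorem}

The operator $U$ is built from a half-line analogue of the Fourier transform.

\begin{theorem}\label{thm:expansion}
Let $X_t$ be $M$-tame. For $z\in\R\setminus\{0\}$ there are functions $\Psi_+(z;x)$ and $\Psi_-(z;x)$ of $x>0$, each equal to a linear combination of $e^{izx}$ and $e^{-izx}$ plus an element of $L^2_+$, with the following properties.
\begin{enumerate}
\item The transforms $\Pi_\pm u(z)=\langle\Psi_\pm(z;\cdot),u\rangle$, defined for integrable $u\in L^2_+$, extend to operators from $L^2_+$ to $L^2(\R)$ of norm at most $C(M)$.
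\item If $\im f(|z|)\le0$, then $P_t^+\Psi_-(z;\cdot)=e^{-tf(z)}\Psi_-(z;\cdot)$. If $\im f(|z|)>0$, then $\Psi_+(z;\cdot)$ satisfies the same equation for the dual process $-X_t$.
\item For all $u,v\in L^2_+$ and $t\ge0$,
\begin{equation}\label{eq:expansion}
 \langle v,P_t^+u\rangle=\frac1{2\pi}\int_{-\infty}^\infty e^{-tf(z)}\,\Pi_-v(z)\,\Pi_+u(z)\,dz .
\end{equation}
\end{enumerate}
\end{theorem}

The Laplace transforms of $\Psi_\pm$ are given in Definition~\ref{def:psi}. Since $P_t$ has Fourier symbol $e^{-tf}$, formula~\eqref{eq:expansion} gives a non-local version of the method of images: there are bounded operators $W_\pm$, independent of $t$, such that
\begin{equation}\label{eq:images}
 P_t^+=W_-P_tW_+\qquad\text{for all $t\ge0$.}
\end{equation}

\begin{corollary}\label{cor:main}
Let $X_t$ be $M$-tame.
\begin{enumerate}
\item The spectrum of $-L^+$ is $K$, and $\|h(-L^+)\|\le C(M)\sup_K|h|$ for every rational function $h$ bounded on $K$. In particular, $\|(\lambda+L^+)^{-1}\|\le C(M)/\dist(\lambda,K)$.
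\item The eigenvalues of $-L^+$ are the points of the negative loops, and those of its adjoint are the points of the positive loops. The eigenspaces are one-dimensional.
\item For any $t>0$, the operator $P_t^+$ is similar to a normal operator if and only if $X_t$ is symmetric.
\item Two tame processes, with exponents $f$ and $\tilde f$, have similar killed semigroups if and only if $f((0,\infty))=\tilde f((0,\infty))$.
\item Let $X_t$ have completely monotone jumps, and let $\zeta(r)$ and $F_\pm(r;x)$ be as in~\cite{k25}. If $\im\zeta(r)>0$, then $F_-(r;\cdot)$ is an eigenfunction of $P_t^+$ in $L^2_+$. If $\im\zeta(r)<0$, then $F_+(r;\cdot)$ is an eigenfunction of the adjoint.
\end{enumerate}
\end{corollary}

Parts~(c) and~(e) confirm the expectations stated in Remarks~1.7 and~1.8 of~\cite{k25}. By~(c), the formal similarity to a self-adjoint operator discussed there can be realised by bounded operators only in the symmetric case. Part~(d) shows, for instance, that the killed semigroup of a strictly stable process with index $\alpha$ and positivity parameter $\varrho$ is determined up to similarity by the single number $\alpha(2\varrho-1)$.

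Our results concern $L^2$; we do not study pointwise convergence of the expansion. We do not claim that~\eqref{eq:tame} is necessary, but some assumption is needed.

\begin{proposition}\label{prop:counter}
There is a compound Poisson process for which no bounded operators $W_\pm$ satisfy~\eqref{eq:images}.
\end{proposition}

\subsection{Spectral-theoretic context}

Spectral expansions for other non-reversible Markov semigroups were obtained from intertwining relations by Patie and Zhao~\cite{pz}, Patie and Savov~\cite{psav}, and Patie and Sarkar~\cite{psar}. These works rely on self-similarity, and the intertwining operators are in general not isomorphisms.

The generator $L^+$ is a Wiener--Hopf operator, and so the closest relatives of Theorem~\ref{thm:model} belong to the theory of Toeplitz operators. Self-adjoint ones were diagonalised by Rosenblum~\cite{rosenblum}. Similarity to multiplication on a Hardy space goes back to Duren~\cite{duren61} and to Clark and Morrel~\cite{cm}. Clark~\cite{clark1,clark2} found direct sums indexed by loops, of the same shape as~\eqref{eq:model}, for certain bounded rational symbols. Smooth symbols were studied by Peller~\cite{peller} and Yakubovich~\cite{y92,y96}. Yakubovich's model, recently revisited in~\cite{fgo,fgoy}, allows higher winding numbers, which do not occur here. It assumes a bounded $C^{1+\eps}$ symbol with non-vanishing derivative, a curve made of finitely many arcs that meet only at their ends or coincide, and winding numbers of one sign.

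Our symbols are typically unbounded, they have no prescribed behaviour at $0$ or at infinity, and they may form infinitely many loops of both orientations. They also come arbitrarily close to having cusps, and yet the constants stay bounded. For comparison, Treil~\cite{treil} showed that the resolvent of a Toeplitz operator with a continuous symbol can grow arbitrarily fast; see~\cite{gkv} for recent estimates for polynomial symbols. When $K$ is convex, the inequality in Corollary~\ref{cor:main}(a) follows from Crouzeix's theorem~\cite{crouzeix}.

\subsection{Idea of the proof}

As in~\cite{kk,k25}, we start from the Baxter--Donsker formula for the resolvent. We continue it only as far as the boundary of $K$, and we write it as a Cauchy integral along $f(\R)$. Inside a loop the same expression describes a one-sided inverse, and its jump across the curve has rank one. Jump relations of this kind are classical for Toeplitz operators, and so is the use of local factorisations and Carleson's embedding theorem; see~\cite{y92,fgo}.

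The rank-one formula obtained directly need not involve bounded transforms. However, one-sided inverses are not unique. We choose one which is adapted to the frequency $|z|$ when $\lambda$ is near $f(z)$, and which still depends holomorphically on $\lambda$. This is possible because on the boundary of every loop, $\log|z|$ stays within a bounded distance of a holomorphic function (Lemma~\ref{lem:tau}). The other key step is a lower bound for the Wiener--Hopf factors of $f(\xi)-f(z)$ which beats the critical exponent $\frac12$ (Lemma~\ref{lem:factors}). It makes distant frequencies almost orthogonal. Once the transforms are known to be bounded, the model follows from general operator theory.

Section~\ref{sec:pre} lists the classical results that we use, and Section~\ref{sec:tame} deals with the geometry of tame exponents. Theorem~\ref{thm:expansion} is proved in Sections~\ref{sec:eig} and~\ref{sec:inv}, and Theorem~\ref{thm:model} and Corollary~\ref{cor:main} in Section~\ref{sec:sim}. Section~\ref{sec:ex} contains examples and the proofs of Propositions~\ref{prop:class} and~\ref{prop:counter}.

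\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}

In Sections~\ref{sec:tame}--\ref{sec:sim}, the positive constants $c$ and $C$, as well as those implicit in $\asymp$ and $O(\cdot)$, depend only on $M$, unless other parameters are listed. The open upper and lower half-planes are $\C_+$ and $\C_-$. We write $T^\tr$ for the transpose of $T$ with respect to $\langle\cdot,\cdot\rangle$, and $\hat u(\xi)=\int e^{i\xi x}u(x)dx$. For an interval $I$, by $nI$ we mean the closed concentric interval $n$ times as long. We let
\[
 u_a(x)=e^{iax}\quad(a\in\C_+),\qquad v_b(x)=e^{-ibx}\quad(b\in\C_-).
\]
By uniqueness of the Laplace transform, each of these families is linearly dense in $L^2_+$ and in $L^1\cap L^2_+$.

\subsection{Hardy spaces}

For $l\in L^1(d\xi/(1+\xi^2))$, $\rho>0$ and $a\notin\R$, put
\[
 \cau_\rho l(a)=\frac1{2\pi i}\int_\R\Bigl(\frac1{\xi-a}-\frac{\xi}{\xi^2+\rho^2}\Bigr)l(\xi)d\xi .
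\]
A change of $\rho$ adds a constant. The boundary values from above and from below differ by $l$ almost everywhere. We use the following facts; see~\cite{duren,garnett,nikolski}.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item (Smirnov) The Smirnov class of $\C_\pm$ is an algebra. It contains bounded functions, rational functions without poles in $\C_\pm$, and $\exp(\cau_\rho l)$ for $l\in L^2(d\xi/(1+\xi^2))$. Its elements with boundary values in $L^2(\R)$ belong to $H^2(\C_\pm)$.
\item (Privalov) If $l$ is bounded and Lipschitz on $3I$, then the boundary values of $\cau_1l$ are bounded and $\frac34$-Hölder on $2I$. The bounds depend only on $I$, on the bounds for $l$ on $3I$, and on the norm of $l$ in $L^1(d\xi/(1+\xi^2))$.
\item (Zygmund) If $l$ is continuous on $\R\cup\{\infty\}$, then the boundary values of $\exp(\cau_1l)$ are in $L^2(d\xi/(1+\xi^2))$.
\item (Carleson) If a measure $\mu$ on $\Cl\C_\pm$ gives mass at most $r$ to every disc of radius $r$ centred on $\R$, then $H^2(\C_\pm)$ embeds in $L^2(\mu)$, with an absolute constant.
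\item In a Jordan domain whose boundary has finite spherical length, the conformal map onto the disc extends to a homeomorphism of the closures and preserves null sets on the boundary. Cauchy's theorem holds for bounded holomorphic functions and their non-tangential limits.
\item (Beurling, Wiener) A closed shift-invariant subspace of $L^2$ on the circle is either $\ind_EL^2$ for a Borel set $E$, or $\theta H^2$ with $|\theta|=1$.
\end{enumerate}

\subsection{Lévy processes}

The operators $P_t^+$ form strongly continuous contraction semigroups on $L^1$ and on $L^2_+$. By Hunt's switching identity, $(P_t^+)^\tr$ is the killed semigroup of $-X_t$, whose exponent is $\check f(\xi)=f(-\xi)=\overline{f(\xi)}$. If $f$ is $M$-tame, so is $\check f$.

Let $\sigma>0$, let $R_\sigma=\int_0^\infty e^{-\sigma t}P_t^+dt$, and let $\mathbf e$ be an independent exponential time with rate $\sigma$. The Wiener--Hopf factors
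\[
 k_\sigma^+(a)=\frac{\sigma}{\ex^0\exp(ia\overline X_{\mathbf e})},\qquad k_\sigma^-(b)=\frac1{\ex^0\exp(ib\underline X_{\mathbf e})}
\]
are Bernstein functions of $-ia$ and $ib$, positive at $0$, and $k_\sigma^+k_\sigma^-=\sigma+f$ on $\R$; see Chapter~VI in~\cite{bertoin}. By Cauchy's formula, $k_\sigma^\pm$ is a constant multiple of $\exp(\pm\cau_1\log(\sigma+f))$, and the two constants have product one. This is the formula of Baxter and Donsker~\cite{bd}. For every Lévy process we have
\begin{equation}\label{eq:resolvent}
 \langle v_b,R_\sigma u_a\rangle=\frac1{i(b-a)\,k_\sigma^+(a)\,k_\sigma^-(b)} ;
\end{equation}
see Section~4.1 in~\cite{k25}.

\section{Tame exponents}\label{sec:tame}

From now until the end of Section~\ref{sec:sim}, $f$ is $M$-tame.

\subsection{Basic properties}

Write $f(e^s)=A(s)+iB(s)$. Then $A'>0$, and~\eqref{eq:tame} reads
\begin{equation}\label{eq:ode}
 |A''+i(B''-B)|\le MA'.
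\end{equation}
We measure the oscillation of $f$ at one scale, and between two scales, by
\[
 N(s)=A'(s)+|B(s)|+|B'(s)|,\qquad \Lambda(s,s_0)=N(s_0)+\Bigl|\int_{s_0}^sN(p)dp\Bigr| .
\]

\begin{lemma}\label{lem:basic}
Write $\Delta=|A(s)-A(s_0)|$.
\begin{enumerate}
\item The functions $\log A'$, $\log N$ and $\log\Lambda$ are Lipschitz with constant $C$. Moreover, $|\xi^2f''(\xi)|\le CN(\log|\xi|)$.
\item $|B(s)-B(s_0)\cosh(s-s_0)-B'(s_0)\sinh(s-s_0)|\le M\Delta\cosh(s-s_0)$.
\item $\Lambda(s_0,s)\asymp\Lambda(s,s_0)\asymp N(s_0)+\Delta+|B(s)|$.
\item For real $\xi,z\ne0$,
\[
 \frac{(\xi-z)^2}{\xi^2+z^2}\,\Lambda(\log|\xi|,\log|z|)\le C\bigl(|f(\xi)-f(z)|+|\xi f'(\xi)|\bigr).
\]
\item As $r\to\infty$, either $|f(r)|\to\infty$ or $f(r)$ has a real limit. The function $|f'|/(1+|f|)^2$ is integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:ode}, $|A''|\le MA'$ and $|B''|+|N'|\le CN$. Hence $N(s)\le C\Lambda(s,s_0)$. This gives~(a), the first comparison in~(c), and the lower bound for $\Lambda$ in the second. The expression in~(b) equals $|\int_{s_0}^s\sinh(s-p)(B''-B)(p)dp|$, so~(b) follows from~\eqref{eq:ode}.

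Let $s_2-s_1\ge1$. The Dirichlet Green function of $1-d^2/ds^2$ on $[s_1,s_2]$ and its derivative are bounded by $Ce^{-|s-p|}$. Thus, on this interval,
\[
 |B(s)|+|B'(s)|\le C\Bigl(|B(s_1)|e^{s_1-s}+|B(s_2)|e^{s-s_2}+\int_{s_1}^{s_2}e^{-|s-p|}A'(p)dp\Bigr),
\]
and therefore
\begin{equation}\label{eq:length}
 \int_{s_1}^{s_2}N(s)ds\le C\bigl(A(s_2)-A(s_1)+|B(s_1)|+|B(s_2)|\bigr).
\end{equation}
This completes the proof of~(c) when $|s-s_0|\ge1$. Otherwise $\Lambda(s,s_0)\asymp N(s_0)$ by~(a).

In~(d), let $s=\log|\xi|$, $s_0=\log|z|$ and $q=(\xi^2+z^2)/(2\xi z)$, so that $|q|=\cosh(s-s_0)$. Denote the sum in brackets by $S$. Part~(b), with $s$ and $s_0$ exchanged, gives $|\im f(z)-q\im f(\xi)|\le(M+1)|q|S$. Hence $|1-1/q|\,|B(s)|\le(M+2)S$. It remains to note that $1-1/q=(\xi-z)^2/(\xi^2+z^2)\le2$, and that $\Lambda(s,s_0)\le C(S+|B(s)|)$ by~(c).

Finally, let $s_1\to-\infty$ in~\eqref{eq:length}. Then $Y(s)=\int_{-\infty}^sN$ satisfies $Y(s)\le C|f(e^s)|$. If $Y$ is unbounded, then $|f|\to\infty$. If $Y$ is bounded, then $A'$, $B'$ and $B$ are integrable, so $f$ has a real limit. In both cases $N/(1+|f(e^s)|)^2\le CY'/(1+Y)^2$ is integrable.
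\end{proof}

By part~(e), the loops are well defined. The set $K$ consists of $0$ and the vertical segments $[f(-r),f(r)]$, $r>0$, together with the point $A(\infty)$ if $f$ is bounded, or the half-plane $\re\lambda\ge A(\infty)$ if $A$ is bounded and $f$ is not. Consequently, $\partial K=\Cl f(\R)$, the interior of $K$ is the union of the loops, and $\C\setminus K$ is connected. The boundary of a loop meets $\R\cup\{\infty\}$ at two points, its \emph{tips}. A loop touches the rest of $K$ only at its tips. For the loop $\Omega$ that corresponds to $(r_1,r_2)$, we write $Z_\Omega=\{z\in\R:r_1<|z|<r_2\}$.

\subsection{A holomorphic scale function}

\begin{lemma}\label{lem:tau}
On every loop $\Omega$ there is a holomorphic function $\tau_\Omega$, continuous up to the boundary except at the tips, such that $\tau_\Omega(\bar\lambda)=\overline{\tau_\Omega(\lambda)}$, $|\im\tau_\Omega|\le C$, and
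\[
 \bigl|\tau_\Omega(f(z))-\log|z|\bigr|\le C\qquad\text{for $z\in Z_\Omega$.}
\]
\end{lemma}

\begin{proof}
By duality we may assume that $\Omega$ is positive. Let $\chi$ map the strip $|\im w|<1$ conformally onto $\Omega$, symmetrically with respect to $\R$, and let it send $-\infty$ and $\infty$ to the left and right tips. Then $\chi(t+i)=f(e^{s(t)})$ for an increasing function $s(t)$. We claim that
\begin{equation}\label{eq:coarse}
 s(t_2)-s(t_1)\ge2\quad\text{implies}\quad t_2-t_1\ge c .
\end{equation}

Let $p$ be the midpoint of $[s(t_1),s(t_2)]$, and let $S$ be the segment $[f(-e^p),f(e^p)]$. Suppose that $B'(p)\ge0$; in the other case, exchange left and right in what follows. If $s\ge p+1$ and $A(s)-A(p)\le B(p)/(5M)$, then Lemma~\ref{lem:basic}(b) gives $B(s)\ge\frac45B(p)\cosh1\ge\frac65B(p)$. Hence
\[
 \dist(f(e^s),S)\ge B(p)/(5M)\qquad\text{for all $s\ge p+1$.}
\]
On $\Cl\Omega$, define $\phi(\lambda)=0$ if $\re\lambda\le A(p)$, and $\phi(\lambda)=\min\{1,5M\dist(\lambda,S)/B(p)\}$ otherwise. This function is continuous, it is locally Lipschitz in $\Omega$, and its Dirichlet integral is at most $C$. By conformal invariance, the same is true of $\phi\circ\chi$.

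Now $\phi(\chi(t+i))$ equals $0$ for $t\le t_1$ and $1$ for $t\ge t_2$. So $\phi\circ\chi$ changes by $1$ along every half-circle in the strip with centre $t_1+i$ and radius $r\in(t_2-t_1,1)$. By the Cauchy--Schwarz inequality, the integral of its squared gradient over this half-circle is at least $1/(\pi r)$. Integration in $r$ yields $-\log(t_2-t_1)\le C$, which proves~\eqref{eq:coarse}.

It follows that $|s(t)-s(t')|\le C(1+|t-t'|)$. We set
\[
 \tau_\Omega(\chi(w))=\frac1{\sqrt\pi}\int_\R s(t)e^{-(t-w)^2}dt .
\]
The right-hand side is entire. The Gaussian kernel has integral one for every complex $w$, so $|\tau_\Omega(\chi(w))-s(\re w)|\le C$ when $|\im w|\le1$.
\end{proof}

\section{Generalised eigenfunctions}\label{sec:eig}

\subsection{Definition}

We split $\R\setminus\{0\}$ into
\[
 Z_+=\{z:\im f(|z|)>0\},\qquad Z_-=\{z:\im f(|z|)\le0\},
\]
and we let $Z_0=\{z\ne0:\im f(z)=0\}\subseteq Z_-$. Put $n(z)=N(\log|z|)$. Put also $\tau(z)=\tau_\Omega(f(z))$ on $Z_\Omega$ and $\tau(z)=\log|z|$ on $Z_0$.

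Let $z\in Z_-$. We define
\[
 l_z(\xi)=\log(f(\xi)-f(z)),
\]
with the argument in $(-\frac\pi2,\frac{3\pi}2)$ if $z>0$, and in $(-\frac{3\pi}2,\frac\pi2)$ if $z<0$. The real part of $f(\xi)-f(z)$ vanishes only at $\xi=\pm z$. Hence $l_z$ is continuous except at the simple zeros of $f(\xi)-f(z)$, which are $z$ and, if $z\in Z_0$, also $-z$. The functions
\[
 \kappa_z^\pm(a)=\exp\bigl(\pm\cau_{|z|}l_z(a)\bigr),\qquad a\in\C_\pm,
\]
satisfy $\kappa_z^+\kappa_z^-=f-f(z)$ almost everywhere on $\R$. Finally, let
\begin{equation}\label{eq:m}
 m(z;a)=\frac1{\sqrt\pi}\int_\R\frac{z+ie^s}{a+ie^s}\,e^{-(s-\tau(z))^2}ds,\qquad\im a\ge0 .
\end{equation}
By Lemma~\ref{lem:tau}, the Gaussian factor is at most $C\exp(-\frac12(s-\log|z|)^2)$ in modulus. Therefore
\begin{equation}\label{eq:mbound}
 |m(z;a)|+|a\,\partial_am(z;a)|\le\frac{C|z|}{|z|+|a|}.
\end{equation}

\begin{definition}\label{def:psi}
For $z\in Z_-$, $a\in\C_+$ and $b\in\C_-$, let
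\[
 \psi_-(z;b)=\frac{\sqrt{n(z)}}{(b-z)\,\kappa_z^-(b)},\qquad
 \psi_+(z;a)=\frac{f'(z)\,m(z;a)}{\sqrt{n(z)}\,\kappa_z^+(a)} .
\]
The functions $\Psi_\pm(z;\cdot)$ are determined by
\begin{equation}\label{eq:Psi}
 \langle\Psi_-(z;\cdot),v_b\rangle=\psi_-(z;b),\qquad\langle\Psi_+(z;\cdot),u_a\rangle=\psi_+(z;a).
\end{equation}
For $z\in Z_+$ we set $\Psi_\pm(z;\cdot)=\check\Psi_\mp(-z;\cdot)$, where $\check\Psi_\mp$ correspond to $\check f$, and we define $\psi_\pm$ by~\eqref{eq:Psi}.
\end{definition}

Existence of $\Psi_\pm$ is shown in Section~\ref{sec:bounded}. By duality, it is enough to prove parts~(a) and~(b) of Theorem~\ref{thm:expansion} on $Z_-$. Since $\psi_\pm(-z;-\bar a)=-\overline{\psi_\pm(z;a)}$, we also assume in the rest of this section that $z>0$.

\subsection{Local factorisation}

The function $f(\xi)-f(z)$ need not be holomorphic, but locally it behaves like a polynomial of degree at most two. The next lemma locates the roots.

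\begin{lemma}\label{lem:root}
Let $I$ be an interval with $|I|\asymp1$, let $g\in C^1(4I)$, and let $\gamma\in\C$, $|\gamma|\asymp1$. Suppose that for $\xi,\xi'\in4I$,
\[
 |g(\xi)|\le C,\qquad|g'(\xi)-\gamma|\le\tfrac14|\gamma|,\qquad|g'(\xi)-g'(\xi')|\le C(|\xi-\xi'|+|g(\xi')|).
\]
Let $\xi_1$ be the leftmost point of $4I$ at which $|g|$ is minimal. If $\xi_1$ is an endpoint, then $g=e^h$ on $3I$. Otherwise $w=\xi_1-g(\xi_1)/g'(\xi_1)$ satisfies $\re w=\xi_1$, and $g(\xi)=(\xi-w)e^{h(\xi)}$ on $4I$. In both cases $h$ is Lipschitz and $|h|+|h'|\le C$.
\end{lemma}

\begin{proof}
We have $2|g(\xi)|\ge|g(\xi)-g(\xi_1)|\ge\frac34|\gamma||\xi-\xi_1|$, which settles the first case. At an interior minimum, $g/g'$ is purely imaginary. Thus $\re w=\xi_1$ and $|\xi-w|\asymp|\xi-\xi_1|+|g(\xi_1)|$. The remainder $r(\xi)=g(\xi)-g'(\xi_1)(\xi-w)$ vanishes at $\xi_1$, and $|r'(\xi)|$ is bounded both by $\frac23|g'(\xi_1)|$ and by $C|\xi-w|$. Hence $r(\xi)/(g'(\xi_1)(\xi-w))$ is continuous, has modulus at most $\frac23$, and has derivative bounded by $C$.
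\end{proof}

For a small $\delta>0$, we call the intervals $[e^{j\delta},e^{(j+1)\delta})$, $j\in\mathbb Z$, and their mirror images \emph{blocks}. The centre of a block $I$ is $\xi_I$, and
\[
 \rho_I=|\xi_I|,\qquad\Lambda_{IJ}=\Lambda(\log\rho_I,\log\rho_J),\qquad d_{IJ}=|\log(\rho_I/\rho_J)| .
\]
Each root $w$ below is labelled \emph{upper} or \emph{lower}. A non-real root is labelled by its half-plane, and real roots are labelled in the proof. For real $\xi$, by $\log(\xi-w)$ we mean the limit of the principal branch from $\C_+$ if $w$ is lower, and from $\C_-$ if $w$ is upper.

\begin{lemma}\label{lem:local}
There is $\delta=\delta(M)$ with the following property. Let $I$ and $J\subseteq(0,\infty)$ be blocks. For $z\in J\cap Z_-$ there is a set $W(z)$ of at most two roots, of modulus at most $C\rho_I$, such that
\begin{equation}\label{eq:local}
 l_z(\xi)=\log\Lambda_{IJ}+\sum_{w\in W(z)}\log\frac{\xi-w}{\rho_I}+h(\xi)\qquad\text{on $3I$,}
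\end{equation}
where $h$ is Lipschitz and $|h|+\rho_I|h'|\le C$. The roots are Borel functions of $z$, and:
\begin{enumerate}
\item for $\xi\in\R$ and $r>0$, the set of $z\in J\cap Z_-$ with $\dist(\xi,W(z))<r\rho_I$ has measure at most $Cr\rho_J$;
\item if $z\in3I$, or if there are two roots, then $z\in W(z)$ and all roots are lower;
\item if there are two roots, $z$ and $w$, then $|zf'(z)|\le Cn(z)|z-w|/\rho_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose first a small $\eta>0$, and then a small $\delta\le\eta$. The constants implicit in $O(\cdot)$ depend on neither. Write $\Lambda=\Lambda_{IJ}$. By Lemma~\ref{lem:basic}, $f(\xi)-f(z)=O(\Lambda)$ on $4I\times J$, and $|\xi f'(\xi)|+|\xi^2f''(\xi)|=O(\Lambda)$ on $4I\cup J$. We first find a factorisation
\begin{equation}\label{eq:product}
 f(\xi)-f(z)=\Lambda e^{h(\xi)}\prod_{w\in W(z)}\frac{\xi-w}{\rho_I}\qquad\text{on $3I$.}
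\end{equation}

\emph{Case 1: $|f(\xi_I)-f(\xi_J)|\ge\eta\Lambda$.} For small $\delta$ we have $|f(\xi)-f(z)|\ge\frac12\eta\Lambda$ on $4I\times J$. In particular $z\notin3I$. We take $W(z)=\varnothing$.

\emph{Case 2: Case 1 fails, but $|\xi_If'(\xi_I)|\ge\eta\Lambda$ and $|\xi_Jf'(\xi_J)|\ge\eta\Lambda$.} For small $\delta$, Lemma~\ref{lem:root} applies to $(f(\rho_I\,\cdot)-f(z))/\Lambda$. It gives~\eqref{eq:product} with at most one root $w$, and $w=z$ if $z\in3I$. If $\xi\in4I$ and $|\xi-w|<r\rho_I$, then $|f(\xi)-f(z)|\le Cr\Lambda$. Since $|f(z)-f(z')|\ge\frac12\eta\Lambda|z-z'|/\rho_J$ on $J$, this proves~(a) for $\xi\in4I$. The same bound follows for other $\xi$, because $\re w\in4I$.

\emph{Case 3: neither of the above holds.} Here the curve is close to a cusp. Lemma~\ref{lem:basic}(d), applied to $\xi_I$ and $\xi_J$ in the appropriate order, shows that $\xi_I/\xi_J=1+O(\sqrt\eta)$. After rescaling the argument and the values of $f$, we may assume that $\xi_J=1$ and $N(0)=1$. Let $I^*$ be the smallest interval that contains $4I\cup J$. It has length $O(\sqrt\eta)$, and $f'=O(\sqrt\eta)$ on it. Thus $|B(0)|=1+O(\sqrt\eta)$. If $B(0)>0$, then $J\cap Z_-$ is empty, so we assume that $B(0)<0$. By~\eqref{eq:ode}, on $I^*$ we have
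\begin{equation}\label{eq:cusp}
 f''(\xi)=i\xi^{-2}(B-B')(\log\xi)+O(A'(0))=-i+O(\sqrt\eta),
\end{equation}
and $\xi^{-2}(B-B')(\log\xi)$ has derivative $O(1)$. Consider
\[
 g(\xi,z)=\frac{f(\xi)-f(z)}{\xi-z}=\int_0^1f'(z+t(\xi-z))dt .
\]
Then $\re g\ge cA'(0)$. By~\eqref{eq:cusp}, both $\partial_\xi g$ and $\partial_zg$ equal $-\frac i2+O(\sqrt\eta)$, and
\[
 |\partial_\xi g(\xi,z)-\partial_\xi g(\xi',z)|\le C(|\xi-\xi'|+A'(0))\le C(|\xi-\xi'|+|g(\xi',z)|).
\]
For small $\eta$, Lemma~\ref{lem:root} applies to $g(\cdot,z)$ with $\gamma=-\frac i2$. We obtain~\eqref{eq:product} with $W(z)=\{z\}$ or $W(z)=\{z,w\}$. In the latter case,
\[
 0<\re g(\xi_1,z)=\im w\cdot\im\partial_\xi g(\xi_1,z),
\]
so $\im w<0$. Moreover, $|f'(z)|=|g(z,z)|\le|g(\xi_1,z)|+C|z-\xi_1|\le C|z-w|$, which is~(c). Property~(a) is obvious for the root $z$. For $w$ it follows as in Case~2, from the estimate of $\partial_zg$.

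It remains to take logarithms. At a real root, $\im l_z$ jumps by $-\pi$ or by $\pi$. We call the root lower in the first case and upper in the second. With $h$ as in~\eqref{eq:product}, the two sides of~\eqref{eq:local} then differ by a continuous, bounded function with values in $2\pi i\mathbb Z$. This constant can be absorbed in $h$. At $\xi=z$ the real part of $f(\xi)-f(z)$ turns from negative to positive, so the jump is $-\pi$. Hence $z$ is lower, and~(b) follows.
\end{proof}

The value of $\delta$ is fixed from now on.

\subsection{Estimates of the Wiener--Hopf factors}

We call $H$ a \emph{regular factor} on a block $I$ if $|H(\xi)|\le C$ and $|H(\xi)-H(\xi')|\le C(|\xi-\xi'|/\rho_I)^{3/4}$ on $2I$.

\begin{lemma}\label{lem:factors}
There is $\eps=\eps(M)>0$ such that for $z\in Z_-$ and $\rho>0$,
\begin{equation}\label{eq:kappa}
 |\kappa_z^\pm(\pm i\rho)|\ge c\sqrt{n(z)}\,\exp\bigl(-(\tfrac12-\eps)\bigl|\log(\rho/|z|)\bigr|\bigr).
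\end{equation}
Furthermore, in the setting of Lemma~\ref{lem:local}, almost everywhere on $2I$,
\begin{equation}\label{eq:kappalocal}
 \frac1{\kappa_z^+(\xi)}=\frac{e^{(1/2-\eps)d_{IJ}}}{\sqrt{n(z)}}\,H(\xi)\prod_{w\text{ lower}}\frac{\rho_I}{\xi-w},
\end{equation}
where $H$ is a regular factor without zeros. The same holds for $\kappa_z^-$, with the product over upper roots.
\end{lemma}

\begin{proof}
Let $z=e^{s_0}$ and $\rho=e^s$. By~\eqref{eq:local}, the mean of $|l_z-\log\Lambda_{IJ}|$ over every block $I$ is at most $C$. Since $\log\Lambda$ is Lipschitz, summation over blocks gives
\begin{equation}\label{eq:poisson}
 \int_\R|l_z(\xi)-\log\Lambda(s,s_0)|\,\frac{\rho\,d\xi}{\xi^2+\rho^2}\le C .
\end{equation}
Put $\Theta(p)=\im l_z(e^p)-\im l_z(-e^p)$. By definition,
\[
 \log|\kappa_z^\pm(\pm i\rho)|=\frac1{2\pi}\int_\R\frac{\rho\re l_z(\xi)}{\xi^2+\rho^2}\,d\xi
 \pm\frac1{2\pi}\int_\R\Bigl(\frac{e^{2p}}{e^{2p}+\rho^2}-\frac{e^{2p}}{e^{2p}+z^2}\Bigr)\Theta(p)dp .
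\]
The first term is $\frac12\log\Lambda(s,s_0)+O(1)$. The second is $\mp\frac1{2\pi}\int_{s_0}^s\Theta+O(1)$, because $\Theta$ is bounded. If $S$ is the interval between $s_0$ and $s$, we obtain
\begin{equation}\label{eq:balance}
 \log|\kappa_z^\pm(\pm i\rho)|\ge\frac12\log n(z)+\frac12\int_S\Bigl(\frac{N(p)}{\Lambda(p,s_0)}-\frac{|\Theta(p)|}\pi\Bigr)dp-C .
\end{equation}

For $p\ne s_0$, the numbers $f(\pm e^p)-f(z)$ have the same non-zero real part. So $|\Theta(p)|<\pi$ is the angle at which the segment $[f(-e^p),f(e^p)]$ is seen from $f(z)$. If this angle is at most $\frac\pi2$, the integrand in~\eqref{eq:balance} is at least $-\frac12$. Otherwise $f(z)$ lies in the disc which has this segment as a diameter, that is,
\[
 (A(p)-A(s_0))^2+B(s_0)^2<B(p)^2 .
\]
Then $\Lambda(p,s_0)\le CN(p)$ by Lemma~\ref{lem:basic}(c), and the integrand is at least $c-1$. This proves~\eqref{eq:kappa}.

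Now let $\rho=\rho_I$, and use~\eqref{eq:local} to define $h$ on all of $\R$. The map $l\mapsto\cau_\rho l(a)-\cau_\rho l(i\rho)$, where $a\in\C_+$, annihilates constants and $\log(\xi-w)$ for upper $w$. For lower $w$, it sends $\log(\xi-w)$ to $\log(a-w)-\log(i\rho-w)$. Hence
\[
 \frac{\kappa_z^+(i\rho)}{\kappa_z^+(a)}=\exp\bigl(\cau_\rho h(i\rho)-\cau_\rho h(a)\bigr)\prod_{w\text{ lower}}\frac{i\rho-w}{a-w}.
\]
By~\eqref{eq:poisson} and a rescaled form of~(H2), the boundary value of the exponential is a regular factor. Together with~\eqref{eq:kappa}, this gives~\eqref{eq:kappalocal}. The proof for $\kappa_z^-$ is the same.
\end{proof}

\begin{lemma}\label{lem:kernel}
In the setting of Lemma~\ref{lem:local}, almost everywhere on $2I$,
\begin{equation}\label{eq:kernel}
 \psi_\pm(z;\xi)=\frac{e^{-\eps d_{IJ}}}{\sqrt{\rho_I\rho_J}}\biggl(\sum_{w\in W(z)}\frac{c_w^\pm\rho_I}{\xi-w}+O\Bigl(1+\sum_{w\in W(z)}\Bigl|\frac{\rho_I}{\xi-w}\Bigr|^{1/4}\Bigr)\biggr),
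\end{equation}
where $c_w^\pm$ do not depend on $\xi$ and $|c_w^\pm|\le C$.
\end{lemma}

\begin{proof}
We claim that $(\rho_I+\rho_J)e^{-(1/2-\eps)d_{IJ}}\psi_\pm(z;\xi)$ is either a regular factor, or a sum of at most two terms $H(\xi)\rho_I/(\xi-w)$, with $w\in W(z)$ and $H$ a regular factor. We use~\eqref{eq:kappalocal} and Lemma~\ref{lem:local}(b).

Consider $\psi_-$. If $z\in3I$, there are no upper roots, and the only singular factor is $1/(\xi-z)$, with $z\in W(z)$. If $z\notin3I$, then $(\rho_I+\rho_J)/(\xi-z)$ is a regular factor, and there is at most one upper root.

Consider $\psi_+$. By~\eqref{eq:mbound}, $(\rho_I+\rho_J)m(z;\xi)/z$ is a regular factor, and $|zf'(z)|\le n(z)$. This is enough unless there are two lower roots, $z$ and $w$. In that case
\[
 \frac{zf'(z)}{n(z)}\,\frac{\rho_I^2}{(\xi-z)(\xi-w)}=\frac{zf'(z)\rho_I}{n(z)(z-w)}\Bigl(\frac{\rho_I}{\xi-z}-\frac{\rho_I}{\xi-w}\Bigr),
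\]
and the coefficient is bounded by Lemma~\ref{lem:local}(c). The claim follows.

In each term, replace $H(\xi)$ by its value at the point of $2I$ nearest to $w$. The error is at most $C(|\xi-w|/\rho_I)^{3/4}$. Since $e^{d_{IJ}/2}/(\rho_I+\rho_J)\le(\rho_I\rho_J)^{-1/2}$, we arrive at~\eqref{eq:kernel}.
\end{proof}

\subsection{Boundedness of the transforms}\label{sec:bounded}

We first construct $\Psi_\pm(z;\cdot)$ for a fixed $z\in J\cap Z_-$. If $d_{IJ}\ge1$ and $\xi\in I$, then $|f(\xi)-f(z)|\ge cA'(\log z)$. By Lemma~\ref{lem:basic}(c), it follows that $|f(\xi)-f(z)|\ge c(f,z)\Lambda_{IJ}$. Hence $|\xi-w|\ge c(f,z)\rho_I$ for all roots, by~\eqref{eq:product}, and so
\[
 \int_I|\psi_\pm(z;\xi)|^2d\xi\le C(f,z)e^{-2\eps d_{IJ}} .
\]
On the finitely many other blocks we use~\eqref{eq:kernel}, and we recall that real roots can only be $\pm z$. We find that $\psi_\pm(z;\xi)$ is in $L^2(\R)$ after a linear combination of $1/(\xi-z)$ and $1/(\xi+z)$ is subtracted. By~(H1), the difference is in $H^2(\C_\pm)$. The Paley--Wiener theorem now shows that $\Psi_\pm(z;\cdot)$ exist and have the form stated in Theorem~\ref{thm:expansion}.

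By the formulae of Plancherel and Plemelj,
\begin{equation}\label{eq:plancherel}
 \Pi_\pm u(z)=\frac1{2\pi}\int_\R\psi_\pm(z;\xi)\,\hat u(\mp\xi)\,d\xi
\end{equation}
whenever $u\in L^1\cap L^2_+$ and $\hat u$ is Hölder continuous near $z$ and $-z$. At the real poles, $\xi$ is understood as $\xi\pm i0$.

\begin{proof}[Proof of Theorem~\ref{thm:expansion}(a)]
By density and Fatou's lemma, we may take $u\in C_c^\infty((0,\infty))$. Write $g(\xi)=\hat u(\mp\xi)$. We claim that for all blocks $I$ and $J\subseteq(0,\infty)$,
\begin{equation}\label{eq:block}
 \int_{J\cap Z_-}\Bigl|\int_I\psi_\pm(z;\xi)g(\xi)d\xi\Bigr|^2dz\le Ce^{-2\eps d_{IJ}}\int_I|g(\xi)|^2d\xi .
\end{equation}

The $O(\cdot)$ term in~\eqref{eq:kernel} has integral at most $C\rho_I$ over $\xi\in I$. By Lemma~\ref{lem:local}(a), it has integral at most $C\rho_J$ over $z\in J\cap Z_-$. Its contribution thus satisfies~\eqref{eq:block} by Schur's test.

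For the other terms, consider the measure
\[
 \mu(E)=\frac{\rho_I}{\rho_J}\int_{J\cap Z_-}\#(W(z)\cap E)\,dz .
\]
By Lemma~\ref{lem:local}(a), it gives mass at most $Cr$ to discs of radius $r$ centred on $\R$. The function $w\mapsto\int_Ig(\xi)(\xi-w)^{-1}d\xi$ has norm at most $C\|g\|_{L^2(I)}$ in $H^2(\C_+)$ and in $H^2(\C_-)$. By~(H4), the same bound holds in $L^2(\mu)$, whichever boundary value is used for real $w$. This proves~\eqref{eq:block}.

Finally, the row and column sums of the matrix $(e^{-\eps d_{IJ}})$ are at most $C$, so it is bounded on $\ell^2$. Hence $\|\Pi_\pm u\|_2\le C\|g\|_2\le C\|u\|_2$.
\end{proof}

\subsection{The eigenvalue equation}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}(b)]
Fix $z\in Z_-$, $\sigma>0$ and $b\in\C_-$, and drop the subscripts in $k_\sigma^\pm$ and $\kappa_z^\pm$. The function $v=R_\sigma^\tr v_b$ is in $L^1\cap L^2_+$, and by~\eqref{eq:resolvent},
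\[
 \hat v(\xi)=\frac1{i(b-\xi)k^+(\xi)k^-(b)} .
\]
By~(H2), $k^\pm$ and $\hat v$ are locally $\frac34$-Hölder on $\R\setminus\{0\}$. Since $k^+k^--\kappa^+\kappa^-=\sigma+f(z)$, formula~\eqref{eq:plancherel} gives
\[
 (\sigma+f(z))\Pi_-v(z)=\frac{\sqrt{n(z)}}{2\pi i\,k^-(b)}\int_\R\Bigl(\frac{k^-(\xi)}{(\xi-z)\kappa^-(\xi)}-\frac{\kappa^+(\xi)}{(\xi-z)k^+(\xi)}\Bigr)\frac{d\xi}{b-\xi}.
\]

By Lemma~\ref{lem:basic}(e), $l_z-\log(\sigma+f)$ is the sum of a continuous function on $\R\cup\{\infty\}$ and a square-integrable function supported near $\pm z$. So, by~(H3), $k^-/\kappa^-$ and $\kappa^+/k^+$ are in $L^2(d\xi/(1+\xi^2))$ away from $\pm z$. Near $\pm z$ we use~\eqref{eq:kappalocal}. As $z$ is a lower root, the second fraction in brackets is bounded there. By~(H1) it belongs to $H^2(\C_+)$, and it contributes nothing to the integral. The first fraction belongs to $H^2(\C_-)$ after its simple real poles are subtracted, and these are understood with $\xi-i0$. Cauchy's formula in $\C_-$ therefore yields
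\[
 (\sigma+f(z))\,\Pi_-R_\sigma^\tr v_b(z)=\frac{\sqrt{n(z)}}{(b-z)\kappa^-(b)}=\Pi_-v_b(z).
\]
By density, $v_b$ can be replaced by any element of $L^1\cap L^2_+$. It remains to invert the Laplace transform with respect to $\sigma$.
\end{proof}

\section{Inversion of the temporal Laplace transform}\label{sec:inv}

In this section we prove Theorem~\ref{thm:expansion}(c). Fix $a\in\C_+$ and $b\in\C_-$.

\subsection{Continuation of the resolvent}

For $\lambda\notin\Cl f(\R)$, define
\begin{equation}\label{eq:Phi}
 \Phi(\lambda)=\Phi(\lambda;a,b)=\exp\Bigl(-\int_\R\omega(\xi)\log(f(\xi)-\lambda)d\xi\Bigr),
\end{equation}
where $\omega(\xi)=\frac1{2\pi i}(\frac1{\xi-a}-\frac1{\xi-b})$ and the logarithm is continuous in $\xi$. Since $\int\omega=1$, the choice of the branch does not matter. The function $\Phi$ is holomorphic, and~\eqref{eq:resolvent} states that
\begin{equation}\label{eq:resPhi}
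 \langle v_b,R_\sigma u_a\rangle=\frac{\Phi(-\sigma)}{i(b-a)} .
\end{equation}

We claim that $\Phi$ is bounded. Indeed, $\re(f(\xi)-\lambda)$ changes sign at most twice, so the argument of $f(\xi)-\lambda$ varies by at most $3\pi$. Next, $0\le\re\omega(\xi)\le C(a,b)/(1+\xi^2)$. Finally, $A'(s)\ge A'(0)e^{-M|s|}$. Hence the integral of the negative part of $\log|A(s)-\re\lambda|$ over $[j,j+1]$ is at most $C(f)(1+|j|)$, uniformly in $\lambda$. These facts bound $\log|\Phi|$ from above.

Parameterise $\partial K$ counterclockwise by
\[
 \gamma(z)=\re f(z)-i\,|\im f(z)|\sign z ,
\]
so that $\gamma=f$ on $Z_-$. Let $\Phi_e(z)$ be the limit of $\Phi(\gamma(z)-i\eta\sign z)$ as $\eta\to0^+$. It exists by dominated convergence, since $|f(\xi)-\lambda|\ge|\re f(\xi)-\re f(z)|$ on the vertical line through $f(z)$. For $z\in Z_-$ the logarithm in~\eqref{eq:Phi} converges to $l_z$, and so
\[
 \Phi_e(z)=\frac1{\kappa_z^+(a)\kappa_z^-(b)} .
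\]
For $z\in Z_-$ we also put
\begin{equation}\label{eq:jump}
 \Phi_i(z)=\exp\Bigl(-\int_\R\omega(\xi)\bigl(l_z(\xi)+2\pi i\ind_{(z,\infty)}(\xi)\bigr)d\xi\Bigr)=\frac{z-a}{z-b}\,\Phi_e(z).
\end{equation}

Let $\Omega$ be a negative loop, let $z\in Z_\Omega$, and let $\lambda$ approach $f(z)$ vertically from within $\Omega$. Then $f(\xi)-\lambda$ crosses the branch cut used for $l_z$ exactly once, at $\xi=z$, and it does so counterclockwise. Hence $\Phi_i(z)$ is the interior boundary value of $\Phi$. If instead $z\in Z_0$ and $z>0$, then $l_z-l_{-z}=2\pi i\ind_{(-z,z)}$. Thus
\begin{equation}\label{eq:even}
 \Phi_i(-z)=\Phi_i(z)\qquad\text{on $Z_0$.}
\end{equation}

\subsection{Proof of the expansion}

Let $h(\lambda)=(\lambda+\sigma)^{-1}-(\lambda+\sigma')^{-1}$, where $\sigma,\sigma'>0$. The form $h(\lambda)d\lambda$ is regular at infinity. We apply the residue theorem to $h\Phi$ outside the contour $\gamma(z)-i\eta\sign z$, closed by half-circles of radius $\eta$ around $0$ and, if $f$ is bounded, around $f(\infty)$. This contour has finite spherical length by Lemma~\ref{lem:basic}(e). Letting $\eta\to0^+$ and using~\eqref{eq:resPhi}, we obtain
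\begin{equation}\label{eq:cauchy}
 \langle v_b,(R_\sigma-R_{\sigma'})u_a\rangle=\frac1{2\pi}\int_\R h(\gamma(z))\,\frac{\Phi_e(z)\gamma'(z)}{b-a}\,dz .
\end{equation}
The integral converges absolutely.

The function
\[
 G(\tau)=\frac1{\sqrt\pi}\int_\R\frac{e^{-(s-\tau)^2}}{a+ie^s}\,ds
\]
is entire and bounded in horizontal strips, and $m(z;a)=1+(z-a)G(\tau(z))$ by~\eqref{eq:m}. On $Z_-$ we have $\psi_-(z;b)\psi_+(z;a)=f'(z)m(z;a)\Phi_e(z)/(b-z)$. Together with~\eqref{eq:jump}, this gives
\begin{equation}\label{eq:key}
 \frac{\Phi_e(z)f'(z)}{b-a}-\psi_-(z;b)\psi_+(z;a)=\Phi_i(z)\Bigl(\frac1{b-a}+G(\tau(z))\Bigr)f'(z).
\end{equation}

Multiply the right-hand side by $h(f(z))$. If $\Omega$ is a negative loop, the integral over $Z_\Omega$ vanishes by~(H5), because $\Phi$ and $G\circ\tau_\Omega$ are bounded and holomorphic in $\Omega$. The integral over $Z_0$ vanishes too. Indeed, $\im f'=0$ almost everywhere on $Z_0$, so $f'$ is odd there, while the other factors are even by~\eqref{eq:even}. Thus, on $Z_-$, the integrand in~\eqref{eq:cauchy} may be replaced by $h(f(z))\psi_-(z;b)\psi_+(z;a)$.

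Replacing $(f,a,b)$ by $(\check f,-b,-a)$ leaves $K$, $\gamma$, $\Phi$ and $b-a$ unchanged, and turns positive loops into negative ones. So the same replacement is allowed on $Z_+$, after the substitution $z\mapsto-z$. We conclude that
\[
 \langle v_b,(R_\sigma-R_{\sigma'})u_a\rangle=\frac1{2\pi}\int_\R h(f(z))\,\Pi_-v_b(z)\,\Pi_+u_a(z)\,dz .
\]
By Theorem~\ref{thm:expansion}(a), the product $\Pi_-v_b\,\Pi_+u_a$ is integrable. We let $\sigma'\to\infty$ and invert the Laplace transform with respect to $\sigma$. Both sides of~\eqref{eq:expansion} are continuous in $t$, so~\eqref{eq:expansion} holds for $u_a$, $v_b$ and all $t\ge0$. By density, it holds for all $u,v\in L^2_+$. \qed

\section{Similarity}\label{sec:sim}

Let $D_t$ denote multiplication by $e^{-tf(z)}$.

\subsection{The range of the transform}

\begin{lemma}\label{lem:range}
Let $\M$ be the closure of $\Ran(\ind_{Z_-}\Pi_-)$ in $L^2(Z_-)$. Then $\M$ is the orthogonal sum of $\M_0=\ind_{Z_0}\M$ and the spaces $\M_\Omega=\ind_{Z_\Omega}\M$, over negative loops $\Omega$. The restrictions of $D_t$ to $\M_0$ and $\M_\Omega$ are unitarily equivalent to $Q_t^\Sigma$ and $Q_t^\Omega$.
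\end{lemma}

\begin{proof}
\emph{Step 1.} By Theorem~\ref{thm:expansion}(b), $\M$ is invariant under $D_t$, and hence under multiplication by $1/(1+f)$. Let $K^*$ be the closure of $K$ in the Riemann sphere. Its image under $1/(1+\lambda)$ is compact and has connected complement. By Mergelyan's theorem~\cite[Theorem~20.5]{rudin1}, $\M$ is invariant under multiplication by $h\circ f$ whenever $h$ is continuous on $K^*$ and holomorphic in the loops.

Let $\phi$ map a negative loop $\Omega$ conformally onto the unit disc, with the tips sent to $\pm1$. We may take $h=\phi^j(1-\phi^2)^{1/k}$ on the closure of $\Omega$, and $h=0$ on the rest of $K^*$. Letting $k\to\infty$, we see that $\M$ is invariant under multiplication by $\ind_{Z_\Omega}(\phi\circ f)^j$ for $j=0,1$. The case $j=0$ gives the orthogonal decomposition.

\emph{Step 2.} By~(H5), the change of variable $\phi\circ f$, with the square root of its Jacobian as a weight, identifies $L^2(Z_\Omega)$ with $L^2$ on the circle. By Step~1, $\M_\Omega$ becomes a shift-invariant subspace. It contains the function $\psi_-(z;-i)$, which has no zeros.

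On the other hand, $\M_\Omega\ne L^2(Z_\Omega)$. To see this, consider
\[
 g(z)=\frac{(z-i)f'(z)\,e^{-\tau(z)^2}}{\sqrt{n(z)}\,\kappa_z^+(i)\,(1+f(z))^2}.
\]
It is in $L^2(Z_\Omega)$ by~\eqref{eq:kappa} and Lemma~\ref{lem:tau}. For every $b\in\C_-$, formula~\eqref{eq:jump} and~(H5) give
\[
 \int_{Z_\Omega}\psi_-(z;b)g(z)dz=-\int_{\partial\Omega}\Phi(\lambda;i,b)\,e^{-\tau_\Omega(\lambda)^2}\frac{d\lambda}{(1+\lambda)^2}=0 .
\]
The first alternative in~(H6) is thus excluded. Therefore, there is a function $\theta$ such that $h\mapsto\theta\cdot(h\circ f)$ is a unitary map from $H^2(\Omega)$ onto $\M_\Omega$. It carries $Q_t^\Omega$ to $D_t$.

\emph{Step 3.} On $Z_0$, the function $1/(1+f)$ is real and even, and it determines $|z|$. Hence $\M_0$ is invariant under multiplication by all bounded even functions. By~\eqref{eq:jump} and~\eqref{eq:even}, the ratio $\psi_-(z;b)/\psi_-(z;-i)$ is even on $Z_0$. So $\M_0$ consists of all square-integrable products of $\psi_-(z;-i)$ and an even function. The change of variable $\lambda=\re f(|z|)$ now identifies $D_t$ on $\M_0$ with $Q_t^\Sigma$.
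\end{proof}

\subsection{The model}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Define $V_\pm=\ind_{Z_\pm}\Pi_+$ and $S_\pm=\frac1{2\pi}\Pi_-^\tr\ind_{Z_\pm}$. These operators have norm at most $C$, and by Theorem~\ref{thm:expansion},
\begin{equation}\label{eq:relations}
 P_t^+=S_+D_tV_++S_-D_tV_-,\qquad V_+P_t^+=D_tV_+,\qquad P_t^+S_-=S_-D_t .
\end{equation}
Hence $V_+S_-$ intertwines the normal operators of multiplication by $1/(1+f)$ on $L^2(Z_-)$ and on $L^2(Z_+)$. By the Fuglede--Putnam theorem~\cite[Theorem~12.16]{rudin2}, it intertwines their adjoints, and so also their spectral measures. As $f(Z_-)$ and $f(Z_+)$ are disjoint, $V_+S_-=0$.

Let $E=S_+V_+$. Setting $t=0$ in~\eqref{eq:relations}, we get $1-E=S_-V_-$. Consequently,
\[
 V_+E=V_+,\qquad(1-E)S_-=S_-,\qquad E^2=E .
\]
Moreover, \eqref{eq:relations} shows that $P_t^+=EP_t^++P_t^+(1-E)$, so $E$ commutes with $P_t^+$. Since $\|E\|\le C$, the semigroup $P_t^+$ is similar, with constant $C$, to the orthogonal sum of its restrictions to $\Ran E$ and $\Ran(1-E)$.

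On $\Ran E$, the operator $V_+$ has the left inverse $S_+$. It is therefore an isomorphism onto $\Ran V_+$, and it carries $P_t^+$ to $D_t$. Up to the reflection $z\mapsto-z$, the space $\Ran V_+$ is the sum of the spaces $\M_\Omega$ for the dual process. By Lemma~\ref{lem:range}, it gives the first summand in~\eqref{eq:model}.

In the same way, $S_-^\tr=\frac1{2\pi}\ind_{Z_-}\Pi_-$ is an isomorphism from $\Ran(1-E)^\tr$ onto $\M$, with inverse $V_-^\tr$, and it carries $(P_t^+)^\tr$ to $D_t$. The pairing $\langle\cdot,\cdot\rangle$ identifies $\Ran(1-E)$ with the dual of $\Ran(1-E)^\tr$, with constant $C$. So the restriction of $P_t^+$ to $\Ran(1-E)$ is similar to the transpose of $Q_t^\Sigma\oplus\bigoplus Q_t^\Omega$, where the sum is over negative loops. These operators commute with the conjugation $h(\lambda)\mapsto\overline{h(\bar\lambda)}$, which is isometric if the conformal maps are chosen symmetric. Hence their transposes are unitarily equivalent to their adjoints.
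\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) In the model, $-L^+$ acts on each summand as multiplication by $\lambda$ or its adjoint, and $K$ is symmetric about $\R$. So the spectrum is contained in $K$, and the inequality holds for the model with constant one. The spectrum contains every loop and the support of the Lebesgue measure on $\Sigma$. The union of these sets is dense in $K$.

(b) Multiplication by $\lambda$ has no eigenvalues in $H^2(\Omega)$ or in $L^2(\Sigma)$. The bounded univalent function $(1+\lambda)^{-1}-(1+\lambda_0)^{-1}$ on $\Omega$ has no singular inner factor~\cite[Theorem~3.17]{duren}. Hence the closure of its multiples in $H^2(\Omega)$ has codimension one if $\lambda_0\in\Omega$, and zero otherwise.

(c) A non-symmetric process has a loop. By~(b), $P_t^+$ or its adjoint then has uncountably many eigenvalues. This is impossible for an operator similar to a normal one on a separable space. For a symmetric process, $P_t^+$ is self-adjoint.

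(d) The set $f((0,\infty))$ determines the model. Conversely, by~(a), the similarity class determines $\partial K=\Cl f(\R)$, and hence $|B|$ as a function of $A$. By~(b), it also determines the sign of $B$.

(e) We first identify the eigenfunctions of any tame process. Let $\Omega$ be a negative loop. As in Step~2 of the proof of Lemma~\ref{lem:range}, write $\Pi_-v=\theta\cdot(h_v\circ f)$ on $Z_\Omega$, with $h_v\in H^2(\Omega)$. For $\lambda\in\Omega$, the functional $v\mapsto h_v(\lambda)$ equals $\langle v,e_\lambda\rangle$ for a non-zero $e_\lambda\in L^2_+$, and $P_t^+e_\lambda=e^{-t\lambda}e_\lambda$. By~\eqref{eq:jump}, we have $h_{v_b}\Phi(\cdot;a,b')=h_{v_{b'}}\Phi(\cdot;a,b)$ on $\partial\Omega$, and hence in $\Omega$. Thus
\begin{equation}\label{eq:eigen}
 \langle v_b,e_\lambda\rangle\ \text{is proportional to}\ \Phi(\lambda;a,b)\ \text{as a function of $b$.}
\end{equation}

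Now let the jumps be completely monotone. We need the following facts from~\cite[Propositions~3.8--3.10 and~3.16, Definition~4.5]{k25}. The curve $\zeta(r)$ satisfies $|\zeta(r)|=r$ and $\sign\im\zeta(r)=-\sign\im f(r)$. The function $\lambda(r)$ increases strictly from $0$ to $f(\infty)$, and $\lambda(r)=f(r)$ when $f(r)$ is real. The functions $F_\pm(r;\cdot)$ are defined when $\zeta=\zeta(r)$ has positive real part, and then
\[
 f(\xi)-\lambda(r)=\frac{(\xi-\zeta)(\xi+\bar\zeta)}{f^+(r;-i\xi)f^-(r;i\xi)}
\]
for complete Bernstein functions $f^\pm(r;\cdot)$, necessarily positive at $0$. If $\im\zeta>0$, then $\langle v_b,F_-(r;\cdot)\rangle$ is a non-zero multiple of $f^-(r;ib)/((b-\zeta)(b+\bar\zeta))$.

Suppose that $\im\zeta>0$. Then $r\in Z_\Omega$ for a negative loop $\Omega$. By monotonicity, $\lambda(r)$ lies between the tips of $\Omega$, so $\lambda(r)\in\Omega$. Cauchy's formula applied to~\eqref{eq:Phi} gives
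\[
 \Phi(\lambda(r);a,b)=\frac{f^+(r;-ia)f^-(r;ib)}{(b-\zeta)(b+\bar\zeta)} .
\]
By~\eqref{eq:eigen}, $F_-(r;\cdot)$ is a multiple of $e_{\lambda(r)}$. The statement about $F_+$ follows by duality.
\end{proof}

\section{Examples}\label{sec:ex}

For a fixed $M$, inequality~\eqref{eq:tame} is preserved by positive linear combinations, by dilations and reflection of $\xi$, and by adding a drift. Below, $A$ and $B$ are as in Section~\ref{sec:tame}, and their derivatives are taken with respect to $s=\log\xi$.

\subsection{Processes with \texorpdfstring{$4$}{4}-monotone jumps}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
Consider first $f_1(\xi)=\int_0^1(1-e^{i\xi x})(1-x)^3dx$. Here
\[
 A=\frac14-\frac3{\xi^2}+\frac{6(1-\cos\xi)}{\xi^4},\qquad B=-\frac1\xi+\frac{6(\xi-\sin\xi)}{\xi^4}.
\]
Thus $A'=6q(\xi)/\xi^4$, where $q(\xi)=\xi^2+\xi\sin\xi-4+4\cos\xi$. We have $q(0)=q'(0)=0$ and
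\[
 \frac{d}{d\xi}\,\frac{q'(\xi)}{2+\cos\xi}=\frac{d}{d\xi}\Bigl(\xi-\frac{3\sin\xi}{2+\cos\xi}\Bigr)=\Bigl(\frac{1-\cos\xi}{2+\cos\xi}\Bigr)^2 .
\]
Hence $A'>0$. As $\xi\to0$, we have $A'\asymp\xi^2$ and $|A''|+|B''-B|=O(\xi^2)$. As $\xi\to\infty$, the same relations hold with $\xi^{-2}$ in place of $\xi^2$. So $f_1$ is $M_0$-tame for some $M_0\ge2$. The Gaussian exponent $\xi^2$ is $2$-tame.

By Williamson's theorem~\cite{williamson}, a $4$-monotone function vanishing at infinity has the form $\nu(x)=\int_{(0,\infty)}(1-x/r)_+^3\,\mu(dr)$ with $\mu\ge0$. It is a Lévy density when $\int r\min\{1,r^2\}\mu(dr)<\infty$. Up to a drift, the corresponding exponent is
\[
 \int_{(0,\infty)}\bigl(f_1(r\xi)-f_1'(0)r\xi\ind_{(0,1)}(r)\bigr)\,r\,\mu(dr).
\]
The expression in brackets and its first two derivatives in $\xi$ are $O(\min\{1,r^2\})$, locally uniformly in $\xi>0$. We may therefore differentiate under the integral sign, and~\eqref{eq:tame} follows. Negative jumps are obtained by reflection.
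\end{proof}

Infinitely many loops occur already for completely monotone jumps. For example, if
\[
 f(\xi)=\sum_{j=1}^\infty\frac{2^{-j}\xi}{\xi+i(-R)^j}
\]
and $R$ is large, then $\im f(R^j)=(-1)^{j+1}2^{-j}(\frac12+O(1/R))$ alternates in sign.

\subsection{Processes with Brownian component}

Let $X_t$ have Gaussian part $\sigma W_t$, where $W_t$ is the standard Brownian motion. Let its Lévy measure $\nu$ be arbitrary, subject to $m_2=\int x^2\nu(dx)<4\sigma^2$. Since $\sin t\ge-t/4$ for $t>0$, we have $\xi\re f'(\xi)\ge(\sigma^2-m_2/4)\xi^2$. Since $|f''|\le\sigma^2+m_2$, the left-hand side of~\eqref{eq:tame} is $O(\xi^2)$. Hence $X_t$ is tame, although $\nu$ need not have a density.

\subsection{Strictly stable processes}

A non-deterministic strictly stable process has completely monotone jumps, and
\[
 f(\xi)=k\,e^{-i\pi\beta/2}\xi^\alpha\quad\text{for $\xi>0$,}\qquad\beta=\alpha(2\varrho-1)\in(-1,1).
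\]
Thus $K$ is the closed sector $|\arg\lambda|\le\pi|\beta|/2$. By Corollary~\ref{cor:main}(d), two such processes have similar killed semigroups if and only if they have the same $\beta$, and the similarity constant is then absolute. If $\beta>0$, then $P_t^+$ is similar to the semigroup of the $\beta$-stable subordinator on $L^2_+$. If $\beta<0$, it is similar to the adjoint semigroup for the index $|\beta|$. For example, a process with index $\alpha\in(1,2)$ and no positive jumps corresponds to the subordinator with index $2-\alpha$.

\subsection{A counterexample}

The following construction realises, within the class of Lévy exponents, a phenomenon found by Treil~\cite{treil} for Toeplitz operators.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $T_g$ denote the Toeplitz operator on $H^2(\C_+)$ with symbol $g$. By the Hartman--Wintner theorem~\cite{hw}, for $g=1-2\cdot\ind_{(-1,1)}$ the spectrum of $T_g$ is $[-1,1]$. Approximating $\pi\ind_{(-1,1)}$ pointwise, we find smooth functions $\vartheta_j:\R\to[0,\pi]$ supported in $(-1,1)$, and unit vectors $h_j$, such that $\|T_{\exp(i\vartheta_j)}h_j\|<1/j$. With $\eps_j,\delta_j\in(0,1)$ to be chosen, let
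\[
 g_j(\xi)=i\eps_j\bigl(1-e^{i\vartheta_j((\xi-3j)/\delta_j)}\bigr),\qquad g(\xi)=\sum_{j=1}^\infty\bigl(g_j(\xi)+\overline{g_j(-\xi)}\bigr).
\]
Then $g=\hat w$ for a real function $w$ with $|w(x)|\le\sum_jC_j\eps_j\delta_j/(1+\delta_j^2x^2)$, where $C_j$ depends only on $\vartheta_j$. We choose $\eps_j$ so that $\eps_{j+1}\le\eps_j/4$ and $\sum C_j\eps_j<\infty$.

Let $k$ be an even integrable function such that $k(x)\ge1/(1+x^2)$ and $\hat k$ is supported in $[-1,1]$. A multiple of the convolution of the Fejér and Cauchy kernels will do. Put $\nu_0(x)=\sum_jC_j\eps_j\delta_jk(\delta_jx)$ and $c_0=\int\nu_0$. Then $\nu_0-w$ is a finite Lévy density, with exponent
\[
 f=c_0-\hat\nu_0+g .
\]
The Fourier transform carries $-(L^+)^\tr$ to $T_f$. The number $c_0$ and an upper bound for $|f|$ do not depend on the sequence $\delta_j$.

Let $\lambda_j=c_0+i\eps_j$. The set $f(\R)$ consists of a real interval and the right halves of the circles $|\lambda-\lambda_j|=\eps_j$. Hence $\dist(\lambda_j,f(\R))\ge\eps_j/2$, and $\lambda_j$ lies in the unbounded component of $\C\setminus f(\R)$.

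On $(3j-1,3j+1)$ we have $f(\xi)-\lambda_j=-i\eps_j\exp(i\vartheta_j((\xi-3j)/\delta_j))$. As $\delta_j\to0$, the unit vector $\tilde h_j(\xi)=\delta_j^{-1/2}h_j((\xi-3j)/\delta_j)$ concentrates on this interval. So we can choose $\delta_j$ such that
\begin{equation}\label{eq:quasimode}
 \|(T_f-\lambda_j)\tilde h_j\|\le2\eps_j/j .
\end{equation}

Suppose that~\eqref{eq:images} holds, and let $L$ be the generator of $P_t$. Then $(\lambda+L^+)^{-1}=W_-(\lambda+L)^{-1}W_+$ for $\lambda<0$. By analytic continuation, this identity holds in the unbounded component of $\C\setminus f(\R)$. Since $L$ is normal, we get $\|(T_f-\lambda_j)^{-1}\|\le2\|W_-\|\|W_+\|/\eps_j$. For large $j$ this contradicts~\eqref{eq:quasimode}.
\end{proof}

\end{document}
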